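\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newcommand{\Rh}{\hat{\mathcal R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill\rule{5pt}{5pt}\medskip}
\newcommand{\rem}[1]{\medskip\noindent{\bf Remark #1.} }

\begin{document}

\begin{center}
{\LARGE The Shankar--Witten series and the general\\[2mm]
Yang--Baxter $R$-operator for $osp$ superalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We consider the $osp(n|2m)$ invariant $\Rh$-operator in the super-oscillator
representation. Isaev, Karakhanyan and Kirschner wrote it as a ratio of two
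Gamma-functions times an arbitrary periodic factor, and conjectured that this
expression equals the Shankar--Witten series. We prove the conjecture for all
$n$ and $m$ by summing the series, and we find the periodic factor and the sharp
region of convergence. On the Fock space with $m\ge1$ the equality requires
zeta-function summation, since the ordinary sum diverges. We also solve the $RLL$
relation on the Fock space without any ansatz, for every complex spectral
parameter, and prove a uniqueness statement valid in any representation. Finally,
we determine which periodic factors give solutions of the Yang--Baxter equation.
For even $n$ all do. For odd $n$ the meromorphic ones form, up to a scalar factor,
a one-parameter family with two limiting members.
\end{abstract}

\section{Introduction}

The spinor representation of $so(n)$ and the metaplectic representation of $sp(2m)$
are the extreme cases of one representation of $osp(n|2m)$, whose generators are
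bilinear in the generators of a super-oscillator algebra $\cA$. This representation
extends to the Yangian by means of an $L$-operator linear in the spectral parameter
\cite{FIKK}. The $RLL$ relation for two such $L$-operators defines the operator
$\Rh(u)$ studied here.

Two expressions for $\Rh(u)$ are known. The first is an expansion over invariants
$I_k\in\cA\otimes\cA$. It goes back to Shankar and Witten (SW) \cite{SW}, and was
extended to $sp$ in \cite{IKK15} and to $osp$ in \cite{FIKK}. For $m\ge1$ this
expansion is infinite. The second is a ratio of Gamma-functions of the single
invariant $z=iI_1$, of the Faddeev--Takhtajan--Tarasov (FTT) type \cite{FTT}. It was
found for $so$ and $sp$ in \cite{KK}, and its extension to $osp$ is the main result
of Isaev, Karakhanyan and Kirschner \cite{IKK}. They assume that $\Rh$ is a function
of $z$, derive a difference equation from scalar contractions of the $RLL$ relation,
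and solve it up to a periodic factor. They also show that the SW series formally
obeys the same difference equation, and they leave the equality of the two
expressions as a conjecture.

The main result of the present paper is a proof of this conjecture. The SW series
converges for $\re u>|\re z|-1$, and its sum is the FTT operator with the explicit
periodic factor \eqref{r}. The bound is sharp. Hence for $m\ge1$ and fixed generic
$u$ the series diverges on all but finitely many eigenspaces of $z$ in the Fock
space, and the conjecture is false there if ordinary convergence is required. With
zeta-function summation it holds on the whole Fock space, and the SW and FTT families
coincide.

We strengthen the main result of \cite{IKK} in two further ways. First, we remove
the ansatz. We find all operators on the Fock space that satisfy the full $RLL$
relation, for every $u\in\CC$; at some integer values of $u$ there are more of them
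than the FTT formula gives. For $u\ne0,\pm(\frac n2-m)$ we prove uniqueness in an
arbitrary representation, and we extend it to chains of any length. Second, we
determine exactly which FTT operators satisfy the Yang--Baxter equation with three
super-oscillator spaces. The answer depends on the parity of $n$.

Let us indicate the closest earlier work. For $m=0$ the SW sum is finite. It was
compared with the FTT form for low ranks in \cite{KK}, and the case of even $n$ is
studied by means of the split Casimir operator in \cite{IP}. For $m=0$ and even $n$
the Yang--Baxter equation was proved by Chicherin, Derkachov and Isaev \cite{CDI},
using an integral representation and a local Yang--Baxter relation. In the same case
Bodish and Kalmykov \cite{BK} identified the $R$-matrix, through Howe duality, with
an intertwiner of principal series representations, and proved braid relations for
such operators. Our auxiliary Proposition~\ref{pE} is a form of this known braid
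relation \cite{KS}. Trigonometric $R$-matrices for $q$-oscillator representations of
orthosymplectic type, with their spectral decompositions, were obtained by Kwon, Lee
and Okado \cite{KLO}.

The material is arranged in the following way. Section 2 fixes the notation and
recalls the two forms of the $\Rh$-operator. The $RLL$ relation is solved in
Section 3, and the SW series is summed in Section 4. Section 5 deals with the
Yang--Baxter equation, and Section 6 with three examples. Two technical statements
are proved in the Appendices.

\section{The super-oscillator algebra and the two forms of the $R$-operator}

Let $n,m\ge0$ be integers, not both zero, and put $\omega=n-2m$. The $j$-th factor
of a graded tensor power of $\cA$ has generators $x_j^s,\partial_j^s$
$(s=1,\dots,m)$ and $b_j^\alpha$ $(\alpha=1,\dots,n)$. They satisfy
\[
[\partial_j^s,x_k^t]=\delta_{jk}\delta^{st},\qquad
b_j^\alpha b_k^\beta+b_k^\beta b_j^\alpha=2\delta_{jk}\delta^{\alpha\beta},
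\]
and all other pairs of generators commute. We arrange them in a column $c_j$ and a
row $\bar c_j$, and define the matrix $L_j$:
\begin{equation}\label{L}
c_j=(x_j,\partial_j,b_j)^T,\qquad \bar c_j=(-\partial_j,x_j,\tfrac12b_j),\qquad
L_j(v)=v+c_j\bar c_j .
\end{equation}
The scalar products are $\bar c_jc_j=\omega/2$ and, for $j\ne k$,
\[
z_{jk}:=i\,\bar c_jc_k=i(x_j\cdot\partial_k-x_k\cdot\partial_j)+\tfrac i2\,b_j\cdot b_k .
\]
The element $z_{jk}$ generates rotations in the plane of the site labels $j,k$:
\begin{equation}\label{rot}
[iz_{jk},c_j]=c_k,\qquad [iz_{jk},c_k]=-c_j,\qquad [z_{jk},c_l]=0\quad(l\ne j,k).
\end{equation}
We write $z=z_{12}$, $c_\pm=c_1\pm ic_2$ and $\bar c_\pm=\bar c_1\pm i\bar c_2$. Then
\begin{equation}\label{shift}
z\,c_\pm=c_\pm(z\mp1),\qquad z\,\bar c_\pm=\bar c_\pm(z\mp1).
\end{equation}
The $RLL$ relation is the matrix equation
\begin{equation}\label{RLL}
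\Rh(u)\,L_1(u+v)L_2(v)=L_1(v)L_2(u+v)\,\Rh(u)\qquad\text{for all }v .
\end{equation}
Its part linear in $v$ states that $\Rh(u)$ commutes with the entries of
$G=c_1\bar c_1+c_2\bar c_2$. This is the $osp$ invariance.

\subsection{The Fock space}

For $\ell$ sites the Fock space is $\cH^{(\ell)}=\CC[x_1,\dots,x_\ell]\otimes S$,
where $S$ is an irreducible module of the Clifford algebra generated by all the
$b_j^\alpha$. The space $\cH=\cH^{(2)}$ has a basis of monomials in
$x_\pm=x_1\pm ix_2$ and in the anticommuting variables $b_-=b_1-ib_2$. A monomial is
an eigenvector of $z$ with eigenvalue $\deg_{x_-}-\deg_{x_+}+\deg_{b_-}-n/2$. Thus
$\cH$ is the direct sum of the eigenspaces $\cH_\lambda$, $\lambda\in\Sigma$, where
\[
\Sigma=\tfrac n2+\Z\quad(m\ge1),\qquad
\Sigma=\{-\tfrac n2,-\tfrac n2+1,\dots,\tfrac n2\}\quad(m=0).
\]
Let $\Pi$ be the substitution $x_2\to-x_2$ multiplied by $b_2^1\cdots b_2^n$ for even
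$n$, and by $b_1^1\cdots b_1^n$ for odd $n$. We normalize it by $\Pi^2=1$. It commutes
with $c_1$ and anticommutes with $c_2$. Therefore
\begin{equation}\label{Pi}
\Pi L_j(v)=L_j(v)\Pi,\qquad \Pi z=-z\Pi,\qquad \Pi c_\pm=c_\mp\Pi .
\end{equation}
We call $u$ \emph{regular} if $u\notin\Z$ and $u\notin\frac n2+\Z$.

\rem{1} These are the conventions of \cite{IKK} with $\epsilon=-1$ and $\sigma=i$.
For $\epsilon=+1$ the $b_j$ anticommute with the bosonic generators. This version is
obtained by the replacement $b_j\to\chi b_j$, where $\chi$ changes the sign of all the
variables $x$. The replacement preserves $z_{jk}$ and turns $L_j$ into $DL_jD$, where
$D={\rm diag}(1_{2m},\chi1_n)$ and $D^2=1$. In either version a solution of
\eqref{RLL} commutes with $x_1\cdot\partial_1+x_2\cdot\partial_2$, and hence with
$\chi$. So the two versions have the same solutions on $\cH$.

\subsection{The SW and FTT forms}

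The invariant $I_k$ is the contraction of the super-symmetrized products of $k$
generators of the first and of the second factor; in particular $I_0=1$ and
$I_1=-iz$. We need only the following result \cite[Proposition 8]{IKK}:
\begin{equation}\label{gen}
\frac{(2i)^k}{k!}\,I_k=p_k(z),\qquad\text{where}\quad
\sum_{k\ge0}p_k(z)t^k=(1-t)^{\frac\omega2-z}(1+t)^{\frac\omega2+z}.
\end{equation}
The $p_k$ are polynomials, and $p_k(-z)=(-1)^kp_k(z)$. The SW operator of
\cite{FIKK,IKK} is the series $\Rh^{SW}(u)=\sum_k r_kI_k/k!$ with
\[
r_{2j}=(-4)^jA\,\rho_{2j},\qquad r_{2j+1}=(-4)^jB\,\rho_{2j+1},\qquad
\rho_k=\frac{\Gamma\big(\frac{k-u}2\big)}{\Gamma\big(\frac{k+u-\omega}2+1\big)} .
\]
Here $A=A(u)$ and $B=B(u)$ are arbitrary, and $u\notin\Z_{\ge0}$. By \eqref{gen} this
series is, term by term,
\begin{equation}\label{SW}
\Rh^{SW}(u)=\sum_{k\ge0}a_k\,\rho_k\,p_k(z),\qquad a_{2j}=A,\quad a_{2j+1}=-\tfrac i2B .
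\end{equation}
The FTT operator of \cite[Proposition 9]{IKK} is
\begin{equation}\label{FTT}
r(u,z)\,\Phi(u|z),\qquad
\Phi(u|z)=\frac{\Gamma\big(\frac{z+1+u}2\big)}{\Gamma\big(\frac{z+1-u}2\big)},\qquad
r(u,z+2)=r(u,z).
\end{equation}
The reflection formula for the Gamma-function gives
\begin{equation}\label{h}
\Phi(u|\pm z)=\frac{\pi\,h(u|z)}{\cos\frac\pi2(z\pm u)},\qquad
h(u|z)=\frac1{\Gamma\big(\frac{1-u+z}2\big)\Gamma\big(\frac{1-u-z}2\big)} .
\end{equation}
The function $h$ is entire, and it is even in $z$. For $u\notin\frac n2+\Z$ both $\Phi$
and $h$ are finite and nonzero on $\Sigma$.

\section{The general solution of the $RLL$ relation}

Consider a module over $\cA\otimes\cA$ in which $z$ is diagonalizable. For a function
$f$ on the spectrum of $z$ put
\begin{equation}\label{W}
W_f(\mu)=(\mu-u)f(\mu+1)-(\mu+u)f(\mu-1)
\end{equation}
if both $\mu+1$ and $\mu-1$ lie in the spectrum, and $W_f(\mu)=0$ otherwise. The
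equation $W_f=0$ was obtained in \cite{KK,IKK} from four scalar contractions of
\eqref{RLL}, after cancelling a factor $z^2-\omega^2/4$. Using the operators $c_\pm$
of those papers, we first compute the whole matrix.

\begin{proposition}\label{pdef}
For every function $f$,
\begin{equation}\label{defect}
\begin{split}
f(z)L_1(u+v)L_2(v)&-L_1(v)L_2(u+v)f(z)\\
&=\tfrac14\big(c_-W_f(z)\bar c_-+c_+W_f(z)\bar c_+\big).
\end{split}
\end{equation}
\end{proposition}

\pf We have $c_1\bar c_1-c_2\bar c_2=\frac12(c_+\bar c_++c_-\bar c_-)$ and
$c_1\bar c_1c_2\bar c_2=\frac14(c_++c_-)z(\bar c_--\bar c_+)$. Hence
\begin{align*}
L_1(u+v)L_2(v)&=T_0+\tfrac14\big(c_-(z-u)\bar c_--c_+(z+u)\bar c_+\big),\\
L_1(v)L_2(u+v)&=T_0+\tfrac14\big(c_-(z+u)\bar c_--c_+(z-u)\bar c_+\big),
\end{align*}
where $T_0=v(u+v)+(v+\frac u2)G+\frac14(c_+z\bar c_--c_-z\bar c_+)$ commutes with $z$.
By \eqref{shift}, $f(z)c_\pm=c_\pm f(z\mp1)$ and $\bar c_\pm f(z)=f(z\pm1)\bar c_\pm$,
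where $f$ is extended to $\CC$ in any way. This gives \eqref{defect}. The values of
$W_f(\mu)$ with $\mu+1$ or $\mu-1$ outside the spectrum do not contribute. \epf

\begin{proposition}\label{pfock}
Let $u\in\CC$ and $(n,m,u)\ne(0,1,-1)$. The linear operators on $\cH$ that satisfy
\eqref{RLL} are exactly
\begin{equation}\label{gensol}
f(z)+g(z)\Pi,\qquad\text{with}\quad W_f=W_g=0 .
\end{equation}
For $u\notin\frac n2+\Z$ these are the operators $\Phi(u|z)\big(r(z)+r'(z)\Pi\big)$,
where $r$ and $r'$ have period $2$.

For $(n,m,u)=(0,1,-1)$ the space of solutions is spanned by the operators
\eqref{gensol} and one more operator $f_0(z)(1-\Pi)$. Here $f_0(\lambda)=1/|\lambda|$
for even $\lambda\ne0$, and $f_0(\lambda)=0$ otherwise.
\end{proposition}

\pf A solution $X$ commutes with $G$. By Appendix~\ref{appA} it has the form
$X=f(z)+g(z)\Pi$. Put $Q_\pm=c_\pm\bar c_\pm$. In view of \eqref{Pi} and
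\eqref{defect}, such an operator satisfies \eqref{RLL} if and only if
\begin{equation}\label{four}
\begin{split}
&W_f(\lambda+1)Q_-\psi+W_f(\lambda-1)Q_+\psi\\
&\qquad+W_g(1-\lambda)\,\Pi Q_+\psi+W_g(-1-\lambda)\,\Pi Q_-\psi=0
\end{split}
\end{equation}
for all $\lambda\in\Sigma$ and $\psi\in\cH_\lambda$. In particular the operators
\eqref{gensol} are solutions.

If $\lambda,\lambda+2\in\Sigma$, the entries of $Q_-:\cH_\lambda\to\cH_{\lambda+2}$
have no common kernel, and their images span $\cH_{\lambda+2}$. Indeed, for $m\ge1$
they include the injective operator $(x_-^1)^2$ and the surjective operator
$-4(\partial/\partial x_+^1)^2$. For $m=0$ they are the exterior multiplications by
$\frac12b_-^\alpha b_-^\beta$, acting in a degree at most $n-2$.

The four terms of \eqref{four} lie in $\cH_{\lambda+2}$, $\cH_{\lambda-2}$,
$\cH_{2-\lambda}$ and $\cH_{-2-\lambda}$. Let $\mu\pm1\in\Sigma$, put $\lambda=\mu-1$,
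and take the component in $\cH_{\lambda+2}$. For $\mu\ne\pm1$ we get $W_f(\mu)=0$. For
$\mu=1$ and $\mu=-1$ we get, respectively,
\[
Q_-\big(W_f(1)+W_g(1)\Pi\big)\big|_{\cH_0}=0,\qquad
\big(W_f(-1)+W_g(1)\Pi\big)Q_-\big|_{\cH_{-2}}=0 .
\]
Therefore
\begin{equation}\label{zero}
W_f(\pm1)+W_g(1)\Pi=0\quad\text{on }\cH_0 .
\end{equation}
Since $X\Pi$ is also a solution, the same conclusions hold with $f$ and $g$
interchanged.

Suppose that $(n,m)\ne(0,1)$. Then there is an injective operator that commutes with
$z$ and anticommutes with $\Pi$: take $b_1^1b_2^1$ if $n\ge1$, and
$x_1^1x_2^2-x_2^1x_1^2$ if $m\ge2$. So $\Pi$ has both eigenvalues on $\cH_0$, and
\eqref{zero} gives $W_f(\pm1)=0$. Thus $W_f=0$, and in the same way $W_g=0$.

For $(n,m)=(0,1)$ we have $\Pi=1$ on $\cH_0=\CC[x_+x_-]$. Then \eqref{zero} and its
counterpart say that $W_f(\pm1)=-W_g(\pm1)=w$ for a single number $w$. The change
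$f(0)\to f(0)+t$, $g(0)\to g(0)-t$ does not affect $X$, and it replaces $w$ by
$w-(1+u)t$. For $u\ne-1$ we can therefore make $w=0$. For $u=-1$ the number $w$ is a
linear function of $X$, and its kernel consists of the operators \eqref{gensol}. The
pair $f=-g=f_0$ has $w=1$ and $W_f(\mu)=0$ for $\mu\ne\pm1$. It satisfies \eqref{four},
because for $\lambda=0$ the left side is $(Q_-+Q_+)(1-\Pi)\psi=0$, and for
$\lambda=\pm2$ it is $(1-\Pi)Q_\pm\psi=0$.

Finally, let $u\notin\frac n2+\Z$. The coefficients $\mu\pm u$ in \eqref{W} do not
vanish, and $\Phi(u|\cdot)$ is a nowhere vanishing solution of $W_f=0$. Hence $W_f=0$
means that $f/\Phi$ has period $2$. \epf

\rem{2} Let $m\ge1$, let $n$ be even, and let $u=d\in\Z_{\ge0}$. Then
$\Phi(d|z)=2^{-d}\prod_{j=0}^{d-1}(z+1-d+2j)$. The function equal to
${\rm sgn}(\lambda)\Phi(d|\lambda)$ on $d+1+2\Z$, and to zero on $d+2\Z$, solves
$W_f=0$. It is not a periodic multiple of $\Phi(d|\cdot)$. So at these points
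\eqref{FTT} does not exhaust even the solutions that are functions of $z$.

\medskip

The next statement does not refer to a representation. For $\cB$ one may take, for
example, the algebra of all linear operators on an arbitrary module.

\begin{proposition}\label{pany}
Let $\cB$ be an associative algebra containing $\cA^{\otimes\ell}$ as a unital
subalgebra. Let $u_j-u_k\notin\{0,\pm\omega/2\}$ for all $j\ne k$. If $X\in\cB$
commutes with the entries of
\[
T(v)=L_1(v+u_1)L_2(v+u_2)\cdots L_\ell(v+u_\ell)
\]
for all $v$, then it commutes with the entries of every $L_j$.

In particular, suppose that $u\ne0,\pm\omega/2$ and that $\Rh(u)\in\cB$ is an
invertible solution of \eqref{RLL}. Then the solutions in $\cB$ are exactly the
elements $\Rh(u)X$, where $X$ commutes with $L_1$ and $L_2$.
\end{proposition}

\pf The matrix $P_j=c_j\bar c_j$ obeys $P_j^2=\frac\omega2P_j$. Hence
$L_j(v)(v+\frac\omega2-P_j)=v(v+\frac\omega2)$, and $L_j(v)$ is invertible for
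$v\ne0,-\omega/2$. Write $P=P_1$ and $T(v)=L_1(v+u_1)T'(v)$. By the hypothesis,
$T'(v)$ is invertible at $v=-u_1$ and at $v=-u_1-\omega/2$. At these two points the
relation $XT=TX$ gives
\begin{equation}\label{XP}
XP=PM,\qquad X(P-\tfrac\omega2)=(P-\tfrac\omega2)M',
\end{equation}
where $M$ and $M'$ are the two values of the matrix $T'XT'^{-1}$. It follows that
$(P-\frac\omega2)XP=0=PX(P-\frac\omega2)$. Subtracting, we get $\omega(XP-PX)=0$.

If $\omega=0$, then $n\ge1$, and we put $b=b_1^1$. One column of the first equation
\eqref{XP} reads $Xc_1^ab=c_1^aY$, where $Y\in\cB$ does not depend on the index $a$.
The choice $c_1^a=b$ gives $Y=bX$. So $X$ commutes with all the $c_1^ab$, hence with
all the $bc_1^{a'}$, and hence with $c_1^ac_1^{a'}=(c_1^ab)(bc_1^{a'})$.

In both cases $X$ commutes with $L_1$. It then commutes with $T'(v)$ for generic $v$,
and so for all $v$. Induction on $\ell$ proves the first assertion. For the second,
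apply it to $\Rh(u)^{-1}\Rh'$, where $\Rh'$ is any other solution. \epf

\rem{3} Let all the differences $u_j-u_k$ be regular. On $\cH^{(\ell)}$ any permutation
of the parameters in $T(v)$ is then realized by a product of invertible factors
$\Phi(u_j-u_k|z_{p,p+1})$. By Proposition~\ref{pany}, every operator realizing this
permutation is that product times an operator commuting with all the $L_j$.

\section{The summation of the Shankar--Witten series}

By \eqref{SW}, the SW series is a series of polynomials in $z$. We first sum it for
complex $z$, so that the result applies to any representation.

\begin{proposition}\label{psum}
In the domain
\begin{equation}\label{dom}
\re u>|\re z|-1,\qquad u\notin\Z_{\ge0},\qquad \omega\in\CC,
\end{equation}
one has, with absolute and locally uniform convergence,
\begin{equation}\label{sum}
\sum_{k\ge0}\rho_k\,p_k(z)=C(u)\,\Phi(u|-z),\qquad
C(u)=\frac{2^{2u+1}\,\Gamma(-u)}{\Gamma(u+1-\frac\omega2)} .
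\end{equation}
Consequently the SW series \eqref{SW} converges in \eqref{dom} to the FTT expression
$r(u,z)\Phi(u|z)$, where
\begin{equation}\label{r}
r(u,z)=\frac{4^u\,\Gamma(-u)}{\Gamma(u+1-\frac\omega2)}\;
\frac{2A\cos\frac{\pi u}2\cos\frac{\pi z}2+iB\sin\frac{\pi u}2\sin\frac{\pi z}2}
{\cos\frac\pi2(z-u)} .
\end{equation}
The singularities of the product $r\Phi$ in \eqref{dom} are removable.
\end{proposition}

\pf Stirling's formula and Appendix~\ref{appB} give, locally uniformly in
$(u,z,\omega)$,
\begin{equation}\label{est}
\rho_k=(k/2)^{\frac\omega2-u-1}\big(1+O(1/k)\big),\qquad
p_k(z)=O\big(k^{|\re z|-\frac12\re\omega-1}\big).
\end{equation}
The terms of \eqref{sum} are thus $O(k^{|\re z|-\re u-2})$, which proves the
convergence. Both sides of \eqref{sum} are holomorphic in the connected open subset
\eqref{dom} of $\CC^3$. It is enough to compare them on its nonempty open part where
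$\re u<0$ and $\re\omega<0$. There the Beta integral gives
\[
\tfrac12\Gamma(u+1-\tfrac\omega2)\,\rho_k=\int_0^1t^{k-u-1}(1-t^2)^{u-\frac\omega2}\,dt .
\]
We multiply by $p_k(z)$ and sum over $k$. Summation and integration may be
interchanged, because the integral of the modulus of the $k$-th term is again
$O(k^{|\re z|-\re u-2})$. By \eqref{gen} the parameter $\omega$ drops out of the
integrand:
\[
\tfrac12\Gamma(u+1-\tfrac\omega2)\sum_k\rho_kp_k(z)
=\int_0^1t^{-u-1}(1-t)^{u-z}(1+t)^{u+z}\,dt .
\]
The substitution $y=\big(\frac{1-t}{1+t}\big)^2$, for which $1-y=4t/(1+t)^2$, turns
the right side into
\[
4^u\int_0^1y^{\frac{u-z-1}2}(1-y)^{-u-1}\,dy=4^u\,\Gamma(-u)\,\Phi(u|-z).
\]
This proves \eqref{sum}. Since $p_k(-z)=(-1)^kp_k(z)$, the sum of \eqref{SW} is
\begin{equation}\label{two}
\tfrac14C(u)\Big((2A+iB)\,\Phi(u|z)+(2A-iB)\,\Phi(u|-z)\Big).
\end{equation}
By \eqref{h}, $\Phi(u|-z)/\Phi(u|z)=\cos\frac\pi2(z+u)/\cos\frac\pi2(z-u)$, and we
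arrive at \eqref{r}. \epf

On the Fock space with $m\ge1$ the spectrum of $z$ is real and unbounded, so it is not
contained in \eqref{dom}. We say that a numerical series $\sum_{k\ge0}t_k$ has
\emph{zeta sum} $t$ if the function $\sum_kt_k(k+1)^{-s}$, defined for large $\re s$,
has a meromorphic continuation which is regular at $s=0$ and equals $t$ there. For an
absolutely convergent series this value is the ordinary sum.

\begin{proposition}\label{pconj}
Let $u$ be regular and let $\lambda\in\Sigma$.
\begin{itemize}
\item[(a)] On $\cH_\lambda$ the SW series has the zeta sum
$r(u,\lambda)\Phi(u|\lambda)$, with $r$ given by \eqref{r}. If $|\lambda|\le\omega/2$,
as is always the case for $m=0$, the series is finite.
\item[(b)] Every FTT operator \eqref{FTT} on $\cH$ is obtained in this way for suitable
$A$ and $B$.
\item[(c)] Let $|\lambda|>\max(0,\omega/2)$. Each of the series
$\sum_j\rho_{2j}p_{2j}(\lambda)$ and $\sum_j\rho_{2j+1}p_{2j+1}(\lambda)$ converges if
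and only if $\re u>|\lambda|-1$. If also $|\lambda|\ge\re u+2$ and $(A,B)\ne(0,0)$, the
terms of the SW series do not tend to zero on $\cH_\lambda$.
\end{itemize}
\end{proposition}

\pf The exponents $\frac\omega2\pm\lambda$ in \eqref{gen} are integers. So the
generating function is rational, with poles at most at $t=\pm1$, and it is a
polynomial if $|\lambda|\le\omega/2$. Hence $p_k(\lambda)=U(k)+(-1)^kV(k)$ for large
$k$, where $U$ and $V$ are polynomials.

(a) As in the derivation of \eqref{two}, it suffices to consider
$Z(s,u)=\sum_k\rho_kp_k(\lambda)(k+1)^{-s}$. The ratio of Gamma-functions $\rho_k$ has
a complete asymptotic expansion in the powers $(k+1)^{\frac\omega2-u-1-j}$, $j\ge0$.
This expansion is locally uniform in $u$, and its coefficients are entire
\cite[\S5.11(iii)]{DLMF}. Thus, for any $N$, the product $\rho_kp_k(\lambda)$ is a
finite sum of terms
\[
e(u)\,(\pm1)^k(k+1)^{\frac\omega2-u-j},\qquad j\in\Z,\quad e(u)\text{ entire},
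\]
plus a remainder $O(k^{-\re u-N})$ that is holomorphic in $u\notin\Z_{\ge0}$. The
remainder contributes to $Z$ a function holomorphic for $\re(s+u)>1-N$. The other terms
contribute multiples of $\zeta(s+u-\frac\omega2+j)$ and of the alternating
zeta-function, which is entire. Hence $Z$ continues meromorphically, and it is
holomorphic wherever $u\notin\Z_{\ge0}$ and $s+u\notin\frac n2+\Z$. In particular
$Z(0,u)$ is holomorphic on the connected set of regular $u$. By
Proposition~\ref{psum} it equals $C(u)\Phi(u|-\lambda)$ for large $\re u$, and
therefore for all regular $u$.

(b) For regular $u$ the numbers $C(u)$, $\cos\frac{\pi u}2$, $\sin\frac{\pi u}2$ and
$\cos\frac\pi2(\lambda-u)$ are finite and nonzero. The vectors
$(\cos\frac{\pi z}2,\sin\frac{\pi z}2)$ at $z=\frac n2$ and $z=\frac n2-1$ are linearly
independent. So \eqref{r} takes arbitrary values at these two points, and they
determine a function of period $2$ on $\Sigma$.

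(c) We may assume that $\lambda>0$. The pole at $t=1$ has order
$\lambda-\frac\omega2\ge1$, and the pole at $t=-1$, if present, has smaller order.
Together with \eqref{est} this gives
\[
\rho_kp_k(\lambda)=e\,k^{\lambda-u-2}\big(1+O(1/k)\big),\qquad e\ne0 .
\]
If $\re(\lambda-u-2)\ge0$, neither the even nor the odd terms tend to zero. Otherwise
the error terms are summable. The sum of $k^{\lambda-u-2}$ over even $k$, or over odd
$k$, converges exactly when $\re(\lambda-u-2)<-1$. \epf

\rem{4} At the points $u=d\in\Z_{\ge0}$, excluded from \eqref{dom}, finitely many
$\rho_k$ have poles. Taking residues in \eqref{sum} gives the terminating case of the
conjecture,
\[
\sum_{0\le j\le d/2}(-1)^j\binom{d-\omega/2}{j}\,p_{d-2j}(z)=\frac{4^d}{d!}\,\Phi(d|z).
\]
This is an identity of polynomials, so it holds in $\cA\otimes\cA$ itself.

\rem{5} The divergence in (c) depends on the representation. The substitution
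$x_2\to ix_2$, $\partial_2\to-i\partial_2$ gives a representation in
$L^2(\mathbb R^{2m})\otimes S$ with
$z=x_1\cdot\partial_2+x_2\cdot\partial_1+\frac i2b_1\cdot b_2$. This is a normal
operator with $|\re z|\le n/2$. For $\re u>\frac n2-1$, $u\notin\Z_{\ge0}$, the SW series
then converges in norm to the FTT operator on the spectral subspace of every bounded
set.

\section{The Yang--Baxter equation}

We now turn to the equation
\begin{equation}\label{YB}
\Rh_{12}(u)\,\Rh_{23}(u+v)\,\Rh_{12}(v)=\Rh_{23}(v)\,\Rh_{12}(u+v)\,\Rh_{23}(u)
\end{equation}
on $\cH^{(3)}$, where $\Rh_{12}$ and $\Rh_{23}$ are the same function of $z_{12}$ and
of $z_{23}$. By \eqref{rot} the operators $iz_{12},iz_{13},iz_{23}$ represent $so(3)$.
They preserve the degree in $x$, so $\cH^{(3)}$ is a direct sum of finite-dimensional
representations of $SU(2)$. The element $-1\in SU(2)$ acts as
$e^{2\pi iz_{12}}=(-1)^n$. We put
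\[
E(u|z)=e^{i\pi z/2}\,h(u|z).
\]
By \eqref{h} this is an FTT operator. As noted in the Introduction, the following
statement is a version of the braid relation for principal series intertwiners
\cite{KS,BK}. We give a direct proof, close in spirit to \cite{CDI}, which includes
half-integer spins.

\begin{proposition}\label{pE}
The operator $\Rh(u)=E(u|z)$ satisfies \eqref{YB}, for all $u,v\in\CC$, in every
finite-dimensional representation of $SU(2)$.
\end{proposition}

\pf Both sides are entire in $(u,v)$, so we may take $\re u<0$ and $\re v<0$. Cauchy's
integral \cite[\S5.12]{DLMF} reads
\begin{equation}\label{cauchy}
2^{u+1}\pi\,\Gamma(-u)\,E(u|z)=\int_0^\pi(\sin\theta)^{-u-1}e^{i\theta z}\,d\theta .
\end{equation}
The operators $g_1(\theta)=e^{i\theta z_{12}}$ and $g_2(\theta)=e^{i\theta z_{23}}$
represent one-parameter subgroups of $SU(2)$. They cover the rotations through the
angle $\theta$ from the first axis towards the second, and from the second towards the
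third. Consider the two systems of Euler angles, and the corner entries of the
corresponding matrix $g\in SO(3)$:
\begin{align*}
&g_1(\theta_1)g_2(\theta_2)g_1(\theta_3):& g_{13}&=\sin\theta_1\sin\theta_2,&
g_{31}&=\sin\theta_2\sin\theta_3;\\
&g_2(\theta_1)g_1(\theta_2)g_2(\theta_3):& g_{13}&=\sin\theta_2\sin\theta_3,&
g_{31}&=\sin\theta_1\sin\theta_2 .
\end{align*}
Each system maps the cube $(0,\pi)^3$ diffeomorphically onto
$\Omega=\{g\in SO(3):g_{13}>0,\ g_{31}>0\}$. In each system the Haar measure is
$dg=\sin\theta_2\,d\theta_1d\theta_2d\theta_3$.

Each system also defines a continuous lift of the connected set $\Omega$ to $SU(2)$.
In terms of unit quaternions we may write $g_1(\pi/2)=(1+{\bf i})/\sqrt2$ and
$g_2(\pi/2)=(1+{\bf j})/\sqrt2$. At the centre of the cube both products then equal
$({\bf i}+{\bf j})/\sqrt2$. So the two lifts coincide, and we denote them by
$g\mapsto\tilde g$. After the substitution of \eqref{cauchy}, the two sides of
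\eqref{YB} become the same multiple of
\[
\int_\Omega g_{13}^{-u-1}\,g_{31}^{-v-1}\;\tilde g\;dg .
\]
This proves the equation. \epf

The functions of period $2$ on $\Sigma$ are spanned by $1$ and $e^{-i\pi z}$. So for
regular $u$ every FTT operator on the Fock space can be written uniquely as
\begin{equation}\label{xieta}
\Rh(u)=E(u|z)\big(\xi(u)+\eta(u)e^{-i\pi z}\big).
\end{equation}

\begin{proposition}\label{pYB}
For even $n$ the operator \eqref{xieta} satisfies \eqref{YB} for arbitrary functions
$\xi$ and $\eta$. For odd $n$ it satisfies \eqref{YB} if
\begin{equation}\label{cond}
\xi(u+v)\,\eta(u)\,\eta(v)=\eta(u+v)\,\xi(u)\,\xi(v),
\end{equation}
and for regular $u$, $v$, $u+v$ this condition is also necessary.

For meromorphic $\xi$ and $\eta$, condition \eqref{cond} holds identically if and only
if $\xi\equiv0$, or $\eta\equiv0$, or $\xi/\eta=e^{2\gamma u}$ with $\gamma\in\CC$. For
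the SW operator with odd $n$ and meromorphic $A,B$ this means
\begin{equation}\label{condAB}
B(u)\tan\frac{\pi u}2=2A(u)\tanh\gamma u\qquad\text{or}\qquad
B(u)\tan\frac{\pi u}2=\pm2A(u).
\end{equation}
\end{proposition}

\pf Put $q_1=e^{-i\pi z_{12}}$, $q_2=e^{-i\pi z_{23}}$ and $\kappa=(-1)^n$. Write $E_1$
and $E_2$ for $E(\cdot|z_{12})$ and $E(\cdot|z_{23})$. By \eqref{rot}, $q_1$
anticommutes with $z_{23}$, and $q_2$ anticommutes with $z_{12}$. Since $h$ is even,
\[
q_1^2=q_2^2=\kappa,\quad q_1q_2=\kappa\,q_2q_1,\quad
q_1E_2=E_2\,q_2q_1,\quad q_2E_1=E_1\,q_1q_2 .
\]
It follows that $q_1E_2E_1=E_2E_1q_2$ and $q_2E_1E_2=E_1E_2q_1$. We mark the values of
$\xi,\eta$ at $u$, $u+v$ and $v$ by no prime, one prime and two primes. Moving all the
$q_j$ to the right, we bring the two sides of \eqref{YB} to the form
\begin{gather*}
E_1(u)E_2(u+v)E_1(v)\;(\xi+\eta q_2)(\xi'+\eta'q_1q_2)(\xi''+\eta''q_1),\\
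E_2(v)E_1(u+v)E_2(u)\;(\xi''+\eta''q_1)(\xi'+\eta'q_2q_1)(\xi+\eta q_2).
\end{gather*}
The products of the $E$'s agree by Proposition~\ref{pE}. When the brackets are
expanded, six of the eight terms agree as well. The difference of the two sides is
\[
(1-\kappa)\,(\xi\eta'\xi''-\eta\xi'\eta'')\;E_1(u)E_2(u+v)E_1(v)\,q_1q_2 .
\]
The operator factor is invertible for regular $u$, $v$, $u+v$. This proves the first
two assertions.

If neither $\xi$ nor $\eta$ vanishes identically, \eqref{cond} says that the
meromorphic function $\xi/\eta$ turns sums into products. Its logarithmic derivative
is then constant, and $\xi/\eta=e^{2\gamma u}$. Finally, for half-integer $z$ we have
$2\cos\frac\pi2(z+u)\cos\frac\pi2(z-u)=\cos\pi u$. So \eqref{h} and \eqref{r} give
\[
\xi:\eta=\Big(2A\cos\frac{\pi u}2+B\sin\frac{\pi u}2\Big):
\Big(2A\cos\frac{\pi u}2-B\sin\frac{\pi u}2\Big),
\]
which yields \eqref{condAB}. \epf

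\rem{6} For odd $n$ the even part of the SW series $(B=0)$ satisfies \eqref{YB},
whereas its odd part $(A=0)$ does not. The bare ratio $\Phi(u|z)$ has
$\xi/\eta=e^{-i\pi u}$ for odd $n$, so it satisfies \eqref{YB} for all $n$ and $m$.

\rem{7} For even $n$ the terms with $\Pi$ in \eqref{gensol} are also allowed. Let
$\Pi_j$ be defined for the site $j$ as $\Pi$ is for the site $2$. Since
$e^{i\pi z_{12}}$ is proportional to $\Pi_1\Pi_2$, the general solution of \eqref{RLL}
for regular $u$ is $E(u|z_{12})\phi_u(\Pi_1,\Pi_2)$, with an arbitrary function
$\phi_u$. Conjugation by $E_j$ interchanges $\Pi_j$ and $\Pi_{j+1}$ and fixes the third
operator. So both sides of \eqref{YB} acquire the same factor
$\phi_u(\Pi_2,\Pi_3)\phi_{u+v}(\Pi_1,\Pi_3)\phi_v(\Pi_1,\Pi_2)$. For odd $n$ the
operator $\Pi$ is odd, so for regular $u$ Proposition~\ref{pYB} already covers all even
solutions of \eqref{RLL}.

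\section{The $R$-operator in special cases}

\subsection{The case of $so(1)$}

Here $n=1$, $m=0$, and the SW series has two terms:
\[
\Rh(u)=A\rho_0\big(1-\tau(u)\,b_1b_2\big),\qquad
\tau(u)=\frac{B}{2A}\tan\frac{\pi u}2 .
\]
Direct multiplication reduces \eqref{YB} to
$\tau(u+v)\big(1+\tau(u)\tau(v)\big)=\tau(u)+\tau(v)$. The meromorphic solutions are
$\tanh\gamma u$ and $\pm1$, in agreement with \eqref{condAB}.

\subsection{The case of $sp(2)$}

Here $\omega=-2$. On $\cH_0$ the generating function \eqref{gen} is $(1-t^2)^{-1}$, and
the series \eqref{sum} telescopes:
\[
\sum_{j=0}^{J-1}\frac{\Gamma(j-\frac u2)}{\Gamma(j+2+\frac u2)}
=\frac1{1+u}\left(\frac{\Gamma(-\frac u2)}{\Gamma(1+\frac u2)}
-\frac{\Gamma(J-\frac u2)}{\Gamma(J+1+\frac u2)}\right).
\]
By the duplication formula the first term is $C(u)\Phi(u|0)$. The second behaves as
$J^{-u-1}$, which exhibits the boundary $\re u=-1$ of \eqref{dom}.

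\subsection{The case of $osp(1|2)$}

Here $\Sigma=\frac12+\Z$, and an FTT operator is fixed by the two numbers
$r(u,\pm\frac12)$. They are not restricted by the $RLL$ relation. If they are equal,
\eqref{YB} holds by Remark 6. If exactly one of them vanishes identically, then
$\xi/\eta=\pm i$, and \eqref{cond} fails. Thus $\Phi(u|z)$ is a sum of two solutions of
the $RLL$ relation, supported on $z\in\pm\frac12+2\Z$. The sum satisfies the
Yang--Baxter equation, and neither summand does.

\appendix

\section{Invariant operators on the Fock space}\label{appA}

We show that a linear operator $X$ on $\cH$ that commutes with the entries of $G$ has
the form $f(z)+g(z)\Pi$. This is an instance of Howe duality \cite{Howe}, and the
argument is the standard one (cf.\ \cite{GW}).

The operators $e^{i\theta z}$ and $\Pi$ generate a compact group $K$, which acts
locally finitely on $\cH$. It acts on $\cA\otimes\cA$ by conjugation, through the
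standard action of $O(2)$ on the site label. Filter $\cA\otimes\cA$ by degree. The
associated graded algebra is supercommutative, and it is an equivariant quotient of the
tensor algebra of $\CC^{n+2m}\otimes\CC^2$. By the first fundamental theorem of
invariant theory \cite{GW}, the $O(2)$ invariants in the tensor powers of $\CC^2$ are
spanned by complete pairings. Hence the invariants of the graded algebra are generated
by the symbols of $c_1^ac_1^{a'}+c_2^ac_2^{a'}$. By induction on the degree,
$(\cA\otimes\cA)^K$ is generated by the entries of $G$. So $X$ commutes with this
algebra.

Let $\phi$ be an endomorphism of $\cH$ commuting with $K$, and let $\psi\in\cH$. Choose
a finite-dimensional $K$-stable subspace containing $\psi$ and $X\psi$. The module
$\cH$ over $\cA\otimes\cA$ is irreducible and has only scalar endomorphisms. By the
Jacobson density theorem, some $y\in\cA\otimes\cA$ agrees with $\phi$ on the chosen
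subspace. This property is preserved when $y$ is averaged over $K$, so we may take $y$
invariant. Then
\[
X\phi\psi=Xy\psi=yX\psi=\phi X\psi .
\]
Thus $X$ commutes with all $K$-endomorphisms of $\cH$. It therefore preserves each
isotypic component $V\otimes M$, where $V$ is an irreducible $K$-module, and it acts
there as $X_V\otimes1$.

The isotypic components are the spaces $\cH_\lambda\oplus\cH_{-\lambda}$ with
$\lambda>0$, for which $\dim V=2$, and the eigenspaces of $\Pi$ in $\cH_0$, for which
$\dim V=1$. In the first case $f(\pm\lambda)$ and $g(\pm\lambda)$ provide the four
matrix entries of $X_V$. In the second case $f(0)\pm g(0)$ provide the two scalars.
This proves the claim.

\section{The growth of the polynomials $p_k$}\label{appB}

We prove the second estimate in \eqref{est} by the usual contour argument of
singularity analysis \cite{FO}. Let $(z,\omega)$ vary in a compact set, and let
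$k\ge2$. By Cauchy's formula,
\[
p_k(z)=\frac1{2\pi i}\oint(1-t)^{\frac\omega2-z}(1+t)^{\frac\omega2+z}\,\frac{dt}{t^{k+1}} .
\]
We take the contour that consists of the circle $|t|=2$, the circles of radius $1/k$
about $t=\pm1$, and both banks of the real segments $1+1/k\le|t|\le2$.

The large circle contributes $O(2^{-k})$. Put $\nu=\re(\frac\omega2-z)$. On the small
circle about $t=1$ we have $|t|^{-k-1}\le8$, so this circle contributes
$O(k^{-\nu-1})$. Since $1+y\ge e^{y/2}$ for $0\le y\le1$, the adjacent segment
contributes at most a constant times
\[
\int_{1/k}^1y^\nu(1+y)^{-k-1}\,dy\le k^{-\nu-1}\int_1^\infty y^\nu e^{-y/2}\,dy .
\]
The part of the contour near $t=-1$ is estimated in the same way, with $z$ replaced by
$-z$. All the constants are uniform on the compact set, and we obtain
$p_k(z)=O(k^{|\re z|-\frac12\re\omega-1})$.

\end{document}
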